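# The Chebyshev homomorphism from a single leading term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bonahon–Wong theorem that threading links by a Chebyshev polynomial respects the Kauffman relations at roots of unity. If the relation failed, a longest term of the error would be one of two explicit multicurves, and neither can occur. We deduce the existence of classical shadows and prove the "miraculous cancellations" for the quantum trace.

## 1. Results and earlier proofs

Let $A\in\mathbb C^*$ and let $M$ be an oriented 3-manifold. The skein module $\mathcal S^A(M)$ is spanned by isotopy classes of framed links, modulo
$$K=AK_++A^{-1}K_-,\qquad L\sqcup O=-(A^2+A^{-2})L .$$
Here $K_\pm$ are the two smoothings of a crossing of $K$, and $O$ is the trivial framed knot. The same definition applies to tangles with fixed endpoints. For an oriented surface $S$ of finite type, $\mathcal S^A(S)=\mathcal S^A(S\times[0,1])$ is an algebra under stacking, with the second factor on top. Diagrams carry the vertical framing.

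Define $T_n$ by $T_n(t+t^{-1})=t^n+t^{-n}$. For $n\ge1$ it is monic of degree $n$, and all its exponents have the parity of $n$. Let $L^{(n)}$ be the $n$-fold parallel of a link $L$. The *threading* $L^{T_n}$ is obtained by replacing each component $J$, multilinearly, by $\sum c_kJ^{(k)}$, where $T_n=\sum c_kx^k$.

We prove the main results of Bonahon and Wong [BW1] in full.

**Theorem A (Chebyshev homomorphism).**

1. *If $A^{2n}=1$, then $L^{T_n}$ is central in $\mathcal S^A(S)$ for every framed link $L$.*
2. *Let $A^4$ have order $N$, and put $\epsilon=A^{N^2}$. Then $L\mapsto L^{T_N}$ defines a linear map $\mathbf T:\mathcal S^\epsilon(M)\to\mathcal S^A(M)$. For $M=S\times[0,1]$ it is an algebra homomorphism.*

**Theorem B (classical shadow).** *Let $A^2$ have odd order $N$, and let $\rho:\mathcal S^A(S)\to\operatorname{End}(V)$ be a finite-dimensional irreducible representation. There is a unique $\mathrm{SL}_2(\mathbb C)$-character $r$ of $\pi_1(S)$ if $A^N=-1$, and a unique spin-twisted character $r$ if $A^N=1$, such that for every framed link $L$*
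$$\rho(L^{T_N})=\prod_{K\text{ component of }L}\bigl(-\operatorname{tr}r(K)\bigr)\,\mathrm{Id}_V .$$
*In particular, $T_N(\rho(K))=-\operatorname{tr}r(K)\,\mathrm{Id}_V$ for every crossingless knot diagram $K$.*

**Theorem C (miraculous cancellations).** *Let $\lambda$ be an ideal triangulation of a punctured surface $S$. Let $A^4$ have order $N$, with $A=\omega^{-2}$ and $\iota=\omega^{N^2}$. Then the quantum traces satisfy*
$$\operatorname{Tr}^\omega_\lambda\circ\,\mathbf T=\mathbf F\circ\operatorname{Tr}^\iota_\lambda ,$$
*where $\mathbf F$ is the Frobenius homomorphism $Z_e\mapsto Z_e^N$.*

### Earlier proofs

The difficulty lies in Theorem A(2). The following account is from memory, as I could not consult the literature.

- Bonahon and Wong compute quantum traces of Jones–Wenzl idempotents for generic $A$ and pass to a limit.
- Lê [Le] gave a simpler, skein-theoretic proof, valid in every $M$. He reduces to an identity in the twice-punctured disk, restricts its possible terms by transparency and degree bounds, and finds the remaining coefficients by explicit skein computations.
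- Lê–Paprocki [LP] use skein algebras of marked surfaces and their embeddings in quantum tori.
- Bonahon [Bo] explains the cancellations through quantum $\mathrm{SL}_2$. Bloomquist–Lê [BL] and Korinman–Quesney [KQ] construct $\mathbf T$ from the quantum Frobenius map and the splitting theory of stated skeins.
- I also recall a recent short proof by Higgins and Tambe, based on Steinberg-type identities for Jones–Wenzl projectors at roots of unity.

### What is new

The contribution is the proof of Theorem A(2) in §§3–4. We examine only *one longest term of the error* in the desired relation. Transparency and parity determine that term completely. As a result:

- No lower-order coefficient is computed. Each of the two coefficients we need comes from a single Kauffman state.
- One argument covers self-crossings, crossings between different components, and both parities of $N$.
- The only quoted result is that crossingless diagrams form a basis. No projectors, quantum binomial coefficients, stated skeins, embedding theorems or theorems about zero divisors are used.

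Lemma 1, and the idea of using it to constrain the terms of a skein, are due to Lê [Le]. Leading-term arguments like Lemma 2 appear in [Mu] and [FKL]. Both lemmas are proved below. Theorems A and B do not depend on §6, which proves Theorem C.

## 2. Transparency

**Lemma 1.** *Suppose $A^{4n}=1$. Changing a crossing between an ordinary strand and a component threaded by $T_n$ multiplies the skein by the sign $A^{2n}$.*

*Proof.* The change takes place in a solid torus around the threaded component. Using the framing, identify it with a thickened annulus, so that the component is the core $z$ and the strand is a radial arc $e$. For the Dehn twist $\tau$ in the appropriate direction, the skein relation reads
$$ze=(A\tau+A^{-1}\tau^{-1})e,\qquad ez=(A^{-1}\tau+A\tau^{-1})e .$$
Since $\tau$ commutes with multiplication by $z$ on either side,
$$T_n(z)\,e=(A^n\tau^n+A^{-n}\tau^{-n})e=A^{2n}(A^{-n}\tau^n+A^n\tau^{-n})e=A^{2n}\,e\,T_n(z).\qquad\square$$

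If $A^{2n}=1$, any link can therefore be moved from above $L^{T_n}$ to below it. This proves Theorem A(1).

## 3. Longest terms

Let $F$ be a compact oriented surface. We use the standard basis theorem [Pr]:

> The skein module of $F\times[0,1]$, with or without fixed endpoints on $\partial F$, has as a basis the isotopy classes, relative to the endpoints, of crossingless diagrams without contractible loops.

We recall the usual normal form for these diagrams. Suppose disjoint proper arcs $e_1,\dots,e_r$ cut $F$ into hexagons whose sides lie alternately on the arcs and on $\partial F$. Thicken each $e_i$ to a thin strip. Call the strips and the remaining hexagons *pieces*, and the $2r$ arcs separating them *walls*. Our diagrams will be closed or have the two endpoints of one $e_i$.

A crossingless diagram transverse to the walls is *reduced* if no piece contains a closed loop or a *turnback*, meaning an arc with both ends on the same wall. Any crossingless diagram can be reduced by deleting contractible loops and pushing innermost turnbacks across walls. These moves only remove points from walls, an even number from each.

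Each basis element has a unique reduced form. Indeed, a component of a reduced diagram traces a path without backtracking in the graph dual to the pieces. Such a path is determined by its homotopy class, and these paths determine the arcs in each piece.

A closed reduced diagram $\gamma$ crosses the strip of $e_i$ in some number $w_i(\gamma)$ of parallel segments. These *weights* have two properties.

**(W1)** The weights determine $\gamma$. Indeed, a hexagon whose walls carry $a,b,c$ points has $(a+b-c)/2$ arcs joining the first two walls, and similarly for the other pairs. In particular, $a+b-c$ is even and nonnegative.

**(W2)** If a closed crossingless diagram meets $e_i$, or an arc isotopic to $e_i$, transversally in $n$ points, then its reduced form has $w_i\in\{n,n-2,n-4,\dots\}$.

A *longest term* of a nonzero $D\in\mathcal S^A(F)$ is a basis element that maximizes $\sum_i w_i$ among those occurring in $D$.

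**Lemma 2.** *If $De_i=\mu\,e_iD$ for a scalar $\mu$, then every longest term $\gamma$ of $D$ satisfies $A^{2w_i(\gamma)}=\mu$.*

*Proof.* Write $e=e_i$. First consider the smoothings of $\delta\cup e$ for a closed reduced diagram $\delta$. All crossings lie in one strip, where $e$ crosses a family of parallel segments.

If two consecutive crossings are smoothed in opposite ways, a turnback appears. If all are smoothed in the same way, the result is reduced: the two ends of $e$ are led to opposite walls, and the other arcs cross the strip. The two uniform smoothings are distinct, since they lead a given end of $e$ to different walls. (If there are no crossings, the only smoothing is $\delta\cup e$, which is reduced.)

Let $\gamma^*$ be the all-$A$ smoothing of $\gamma e$. Suppose that $\delta$ occurs in $D$ and that some smoothing of $\delta\cup e$ reduces to $\gamma^*$. Reduction only removes points from walls, so $w_j(\delta)\ge w_j(\gamma)$ for all $j$. Since $\gamma$ is longest, equality holds throughout. Thus $\delta=\gamma$ and the smoothing has no turnback. It must therefore be the smoothing that defines $\gamma^*$.

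Let $c\ne0$ be the coefficient of $\gamma$ in $D$. We have shown that the coefficient of $\gamma^*$ is $cA^{w_i(\gamma)}$ in $De$ and $cA^{-w_i(\gamma)}$ in $eD$. The claim follows. $\square$

## 4. Proof of Theorem A(2)

Threading commutes with stacking, so we need only check the two defining relations of $\mathcal S^\epsilon(M)$.

For the trivial knot,
$$T_N(-A^2-A^{-2})=2(-1)^NA^{2N}=-2A^{2N^2}=-\epsilon^2-\epsilon^{-2}.$$
Here we used that $A^{2N}=\pm1$, and that $A^{2N}=(A^4)^{N/2}=-1$ when $N$ is even.

Now take a crossing of a link $K$, with smoothings $K_\pm$. Draw it in a square $Q$, with one horizontal and one vertical strand. Outside $Q$, the four ends are joined in pairs by two framed arcs of $K$. Widen these arcs to narrow bands normal to the framing. Together with $Q$, they form an embedded surface $F$, oriented by the framing.

The remaining components miss a thin neighborhood $F\times[0,1]$ and are the same in all three links. So we may regard $K,K_+,K_-$ as diagrams on $F$, and it suffices to show that
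$$D=K^{T_N}-\epsilon K_+^{T_N}-\epsilon^{-1}K_-^{T_N}\in\mathcal S^A(F)$$
is zero.

Let $e_1,e_2$ be arcs cutting across the two bands. The smoothing $K_+$ cuts off two opposite corners of $Q$. Let $e_3$ be the diagonal joining those corners, pushed slightly off the crossing. These three arcs cut $F$ into two hexagons, and the numbers of intersection points are:

| | $e_1$ | $e_2$ | $e_3$ |
|---|---|---|---|
| $K$ | 1 | 1 | 2 |
| $K_+$ | 1 | 1 | 2 |
| $K_-$ | 1 | 1 | 0 |

The diagrams $K_+^{(N)}$ and $K_-^{(N)}$ are reduced, with weights $(N,N,2N)$ and $(N,N,0)$.

**Step 1. If $D\neq0$, any longest term $\gamma$ of $D$ is $K_+^{(N)}$ or $K_-^{(N)}$.**

By Lemma 1 and the table,
$$De_1=A^{2N}e_1D,\qquad De_2=A^{2N}e_2D,\qquad De_3=e_3D .$$
By Lemma 2, the weights of $\gamma$ satisfy
$$A^{2w_1}=A^{2w_2}=A^{2N},\qquad A^{2w_3}=1 .$$

Every parallel in the definition of $D$ has $N,N-2,\dots$ strands in each band. By (W2), $w_1=N-2j$ with $0\le j\le N/2$. Then $A^{4j}=1$, so $j=0$. Thus $w_1=N$, and likewise $w_2=N$.

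The walls of each hexagon now carry $N,N,w_3$ points. By (W1), $w_3=2k$ with $0\le k\le N$. Then $A^{4k}=1$, so $k=0$ or $k=N$. Since weights determine $\gamma$, the claim follows.

**Step 2. Neither $K_+^{(N)}$ nor $K_-^{(N)}$ occurs in $D$.**

Consider $K_+^{(N)}$. A lower-order term of $T_N$ on any component leaves fewer than $N$ strands in some band, so it cannot contribute, by (W2). Since $T_N$ is monic, it suffices to show that $K_+^{(N)}$ has coefficient $\epsilon$ in $K^{(N)}$.

Inside $Q$, the diagram $K^{(N)}$ is an $N\times N$ grid. Its all-$A$ smoothing is $K_+^{(N)}$ and contributes $A^{N^2}=\epsilon$.

Any other state gives some crossing $v$ the $A^{-1}$-smoothing. Join the endpoints of $e_3$ by a path in $Q$ that is strictly monotone in both coordinates and passes through $v$ but through no other crossing. This path crosses each of the $2N$ grid lines once, two of them at $v$. After smoothing, it passes through the gap at $v$, just as $e_3$ misses $K_-$. It therefore meets the smoothed diagram in only $2N-2$ points. By (W2), this state does not reduce to $K_+^{(N)}$.

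The same argument with the other diagonal shows that $K_-^{(N)}$ has coefficient $A^{-N^2}=\epsilon^{-1}$ in $K^{(N)}$, and hence coefficient zero in $D$.

Steps 1 and 2 together give $D=0$. $\blacksquare$

## 5. Proof of Theorem B

This deduction is that of [BW1]. It uses two classical facts about the parameters $\pm1$.

- **[Bu, PS].** The formula $L\mapsto\prod_K(-\operatorname{tr}r(K))$ gives a bijection from the $\mathrm{SL}_2(\mathbb C)$-characters of $\pi_1(S)$ to the unital algebra homomorphisms $\mathcal S^{-1}(S)\to\mathbb C$.
- **[Ba].** A spin structure $\sigma$ assigns a sign $s_\sigma(K)$ to each framed knot, such that $L\mapsto\bigl(\prod_Ks_\sigma(K)\bigr)L$ is an algebra isomorphism $\mathcal S^{1}(S)\to\mathcal S^{-1}(S)$. Changing $\sigma$ by $\alpha\in H^1(S;\mathbb Z/2)$ multiplies $s_\sigma(K)$ by $(-1)^{\alpha(K)}$.

A *spin-twisted character* $r$ is a pair $(\hat r,\sigma)$, consisting of a character and a spin structure, modulo the simultaneous action of $H^1(S;\mathbb Z/2)$. Its trace is $\operatorname{tr}r(K)=s_\sigma(K)\operatorname{tr}\hat r(K)$. Each class has exactly one representative with a prescribed $\sigma$. Hence the same product formula identifies twisted characters with unital homomorphisms $\mathcal S^1(S)\to\mathbb C$.

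If $A^2$ has odd order $N$, then $A^4$ has order $N$ and $\epsilon=A^N=\pm1$. By Theorem A, $\mathbf T$ is an algebra homomorphism with central image. Schur's lemma gives $\rho\circ\mathbf T=\kappa\cdot\mathrm{Id}_V$ for a unital homomorphism $\kappa:\mathcal S^\epsilon(S)\to\mathbb C$. The required $r$ is the unique character, or twisted character, corresponding to $\kappa$.

For a crossingless knot $K$ we have $K^{T_N}=T_N(K)$, which gives the last assertion. Such knots generate $\mathcal S^\epsilon(S)$, so they already determine $r$. $\blacksquare$

A loop $P$ around a puncture is central, so $\rho(P)=p\,\mathrm{Id}_V$. Theorem B gives the relation $T_N(p)=-\operatorname{tr}r(P)$ for these puncture invariants.

## 6. Proof of Theorem C

As in [BW1], we check the identity on knots that cross some edge exactly once. For them it reduces to a matrix identity of the kind studied in [Bo], which we prove by an algebraic version of the transparency and parity argument.

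### The quantum trace

We recall the definition from [BW2]. A triangle $\Delta$ has an algebra $\mathcal T^\omega(\Delta)$ with invertible generators $Z_1,Z_2,Z_3$, one per side, and relations $Z_iZ_{i+1}=\omega^2Z_{i+1}Z_i$, with indices mod 3. Write
$$[Z_i^sZ_{i+1}^{s'}]=\omega^{-ss'}Z_i^sZ_{i+1}^{s'}.$$
The algebra $\mathcal T^\omega(\lambda)$ lies in $\bigotimes_\Delta\mathcal T^\omega(\Delta)$. Its generator $Z_e$ is the product of the generators of the two sides of $e$, bracketed if they belong to the same triangle.

The quantum trace is an algebra homomorphism $\operatorname{Tr}^\omega_\lambda:\mathcal S^A(S)\to\mathcal T^\omega(\lambda)$. Suppose a link is glued from stacks of corner arcs over the triangles, with endpoints matched along each edge in order of height. Its trace is a sum over all assignments of signs to the gluing points. Each summand is the product of the values of the arcs, taken from bottom to top in each triangle. For an arc from side $i$ to side $i+1$, the values are the entries of
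$$\begin{pmatrix}[Z_iZ_{i+1}]&[Z_iZ_{i+1}^{-1}]\\[2pt]0&[Z_i^{-1}Z_{i+1}^{-1}]\end{pmatrix}.\tag{1}$$
Rows give the initial sign and columns the final sign, in the order $+,-$. Traversing the arc backwards transposes the matrix.

The homomorphisms $\mathcal T^\iota(\Delta)\to\mathcal T^\omega(\Delta)$ given by $Z_i\mapsto Z_i^N$ send each bracketed monomial to the $N$th power of the corresponding bracketed monomial. Their tensor product therefore restricts to $\mathbf F$.

### Generators

**Lemma 3.** *If $\epsilon^4=1$, then homotopic framed knots are nonzero multiples of each other in $\mathcal S^\epsilon(S)$. This algebra is generated by knots that cross some edge of $\lambda$ exactly once.*

*Proof.* This is the classical Fricke–Vogt trace reduction. A crossing change multiplies a link by $\epsilon^2$, and a framing twist multiplies it by $-\epsilon^{\pm3}$. So each $g\in\pi_1(S)$ defines a skein $\langle g\rangle$ up to a nonzero scalar. The skein relation gives a linear relation, with nonzero coefficients, among $\langle g\rangle\langle h\rangle$, $\langle gh\rangle$ and $\langle gh^{-1}\rangle$.

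Take free generators of $\pi_1(S)$ corresponding to the edges outside a spanning tree of the dual graph of $\lambda$. A cyclic word that uses a generator twice has the form $xUxV$ or $xUx^{-1}V$, where $x$ is that generator or its inverse.

- The skein $\langle xUxV\rangle$ is a combination of $\langle xU\rangle\langle xV\rangle$ and $\langle UV^{-1}\rangle$, which involve only shorter words.
- The skein $\langle xUx^{-1}V\rangle$ is a combination of $\langle xU\rangle\langle x^{-1}V\rangle$ and $\langle xUV^{-1}x\rangle$. The last word has the first form and is no longer than the original.

By induction, words using each generator at most once generate the algebra. The empty word gives a scalar, and every other such word crosses some edge exactly once. $\square$

Both sides of Theorem C are algebra homomorphisms. It therefore suffices to treat one framed knot in each of these homotopy classes.

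Represent the class by successive corner arcs $\alpha_1,\dots,\alpha_m$ in triangles $\Delta_1,\dots,\Delta_m$, starting and ending at an edge crossed only once. Triangles may repeat. In each triangle, stack the arcs by increasing index. On both sides of every edge, the height order is then the order in which the path crosses that edge. So the stacks glue to a knot $K$ in the given class. Replacing each arc by $n$ stacked copies gives $K^{(n)}$.

Let $R=\mathcal T^\omega(\Delta_1)\otimes\dots\otimes\mathcal T^\omega(\Delta_m)$, with a separate factor for each arc. Let $M_k$ be the matrix of $\alpha_k$, with entries in the $k$th factor. Put
$$X=\operatorname{tr}(M_1\cdots M_m)=\sum_{s\in\{\pm1\}^m}x_s,\qquad x_s=\prod_{k=1}^mM_k(s_k,s_{k+1}),$$
where $s_{m+1}=s_1$. Define the linear map
$$\pi:R\to\bigotimes_\Delta\mathcal T^\omega(\Delta),\qquad y_1\otimes\dots\otimes y_m\mapsto y_1\cdots y_m .$$
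The state sum says that $\operatorname{Tr}_\lambda^\omega(K^{(n)})=\pi(X^n)$ for all $n\geq 0$. It also gives $\mathbf F(\operatorname{Tr}^\iota_\lambda K)=\pi\bigl(\sum_sx_s^N\bigr)$. Theorem C thus follows from the next lemma.

### The cancellation

**Lemma 4.** $\;T_N(X)=\sum_sx_s^N$.

*Proof.* The case $N=1$ is trivial. Assume $N>1$ and put $q=A^2$, so that $q^2\ne1$.

Call $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ a *$q$-matrix* if
$$ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\quad bc=cb,\quad ad-qbc=da-q^{-1}bc=1 .$$
The matrix (1) and its transpose are $q$-matrices. If the entries of one $q$-matrix commute with those of another, their product is a $q$-matrix. This is checked by multiplying out; see [Ka, Ch. IV].

Grade $R$ by $\mathbb Z^m$: the $k$th degree is the exponent, in the $k$th factor, of the generator of the side where $\alpha_k$ starts. Each nonzero $x_s$ has degree $s$.

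Fix $k$. The $q$-matrix $M_k\cdots M_mM_1\cdots M_{k-1}$ has diagonal entries
$$a=\sum_{s_k=1}x_s,\qquad d=\sum_{s_k=-1}x_s .$$
Thus $X=a+d$ and $q^{-1}ad-q\,da=q^{-1}-q$. Let $\theta$ be the automorphism of $R$ that multiplies elements of $k$th degree $n$ by $q^n$, and put $Y=\theta(X)=qa+q^{-1}d$. Expanding,
$$X^2-(q+q^{-1})XY+Y^2=(q-q^{-1})(q^{-1}ad-q\,da)=-(q-q^{-1})^2 .$$
Hence the linear map $\mathbb C[x,y]\to R$ given by $x^iy^j\mapsto X^iY^j$ kills every multiple of
$$C=x^2-(q+q^{-1})xy+y^2+(q-q^{-1})^2 .$$

The invertible substitution $x=t+u$, $y=qt+q^{-1}u$ turns $C$ into $(q-q^{-1})^2(1-tu)$. Modulo $C$ we therefore have $u=t^{-1}$, and
$$T_N(y)=q^Nt^N+q^{-N}t^{-N}=q^NT_N(x).$$
It follows that $\theta(T_N(X))=T_N(Y)=q^NT_N(X)$.

Every $k$th degree occurring in $T_N(X)$ has the form $N-2j$ with $0\le j\le N$. The last equation forces $A^{4j}=1$, so this degree is $\pm N$.

This holds for every $k$, so only the multidegrees $Ns$ with $s\in\{\pm1\}^m$ occur. Among products of at most $N$ summands of $X$, only $x_s^N$ can have multidegree $Ns$. Its coefficient is $1$ because $T_N$ is monic. $\square$

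This proves Theorem C. $\blacksquare$
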